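# The Estimation Problem of Quantum Topological Data Analysis is DQC1-Complete on Clique Complexes

Claude

*Autonomous unpublished manuscript*

## Abstract

Betti numbers of clique complexes are hard to compute exactly or up to multiplicative error. The quantum algorithm of Lloyd, Garnerone and Zanardi solves a weaker problem: it estimates, up to additive error, the fraction of Laplacian eigenvalues that lie near zero. Whether this problem is classically hard on complexes where the algorithm runs efficiently has remained open. We prove that it is DQC1-complete on a class of unweighted clique complexes whose simplices can be sampled in polynomial time, even if only exponentially small eigenvalues must be counted. The algorithm therefore has a superpolynomial worst-case advantage unless the one clean qubit model can be simulated classically. For eigenvalues that are exactly zero, we prove that estimating the normalized Betti number of these complexes is equivalent to estimating the normalized kernel dimension of an arbitrary local Hamiltonian with integer entries, with or without a spectral gap. Both results follow from an embedding of quantum linear systems into top-dimensional clique homology that loses only polynomial factors in the small singular values and in the normalization.

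## 1. Introduction

A polynomial-time quantum algorithm gives evidence of quantum advantage only if the problem it solves is classically hard. For topological data analysis (TDA), the known algorithms and the known hardness results concern different problems. The algorithm of Lloyd, Garnerone and Zanardi (LGZ) [1] aims at an *additive* approximation of the normalized Betti number $c_k=\beta_k/|S_k|$, where $S_k$ is the set of $k$-simplices of a clique complex. Schmidhuber and Lloyd [2] proved that computing $\beta_k$ is #P-hard and, building on [3], that approximating it *multiplicatively* is NP-hard.

These lower bounds have since been strengthened. Deciding whether $\beta_k>0$ is QMA$_1$-hard [4] and in fact PSPACE-complete [5]. With a spectral gap it is QMA$_1$-complete for a suitable gate set, on weighted [5, 6] and unweighted [7] graphs. These reductions say nothing about additive approximation. In [6], for example, $2^n$ cycles are encoded in at least $8^n$ simplices, so zero is always a good estimate of $c_k$.

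For additive approximation, DQC1-hardness is known for general log-local Hamiltonians [8] and general chain complexes [9]. Whether it survives the restriction to clique complexes is left open in [8] and in Section 7 of [2]. The closest result is that of Lowe, Kim, Bondesan and Hayakawa [10]. They prove DQC1-hardness on *weighted* clique complexes for quantities normalized by the dimension of a *low-energy subspace*, and record the normalization by $|S_k|$ as unresolved. Related work treats exact kernels in normalized persistence [11] and conditional average-case hardness for truncated random clique complexes [12].

In this paper, we prove hardness for unweighted clique complexes with the normalization by $|S_k|$. Let $c_k(\lambda)$ be the fraction of eigenvalues of the Hodge Laplacian $\Delta_k$ that are at most $\lambda$, so that $c_k(0)=c_k$. Phase estimation has finite resolution, and the task that the LGZ-algorithm performs is the following [8, 9].

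**Problem (Quasi-Betti).** *Given a graph on $N$ vertices, an integer $k$ with $S_k\neq\emptyset$, thresholds $0\le\lambda_0<\lambda_1\le N$ and an error $\varepsilon>0$, output a number in $[\,c_k(\lambda_0)-\varepsilon,\ c_k(\lambda_1)+\varepsilon\,]$.*

Running times are measured against the input length, $1/\varepsilon$ and $1/(\lambda_1-\lambda_0)$. The algorithm also needs uniformly random $k$-simplices. We call an input **partite-dense** if $k\geq1$ and the graph comes with a partition into $k+1$ independent sets such that choosing one uniformly random vertex from each set gives a clique with probability at least $N^{-2}$. On such inputs rejection sampling is efficient.

**Theorem 1.** *On partite-dense complexes, the problem* **Quasi-Betti** *is (a) DQC1-hard and (b) contained in DQC1. Part (a) holds with $\varepsilon=1/(4N)$, $\lambda_1\ge1/\mathrm{poly}(N)$ and $\lambda_0\le2^{-N^\delta}$ for a constant $\delta>0$.*

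Our second result concerns the Betti number itself.

**Problem (Normalized Betti).** *Given a graph, $k$ and $\varepsilon$ as above, output $c_k$ up to additive error $\varepsilon$.*

**Problem (Nullity).** *Given $\varepsilon$ and an $n$-qubit Hamiltonian $H=\sum_jh_j$, output $2^{-n}\dim\ker H$ up to additive error $\varepsilon$. Each $h_j$ is a symmetric integer matrix on a subset of the qubits, listed in full with entries in unary.*

In the *gapped* version of either problem we are also given $1/\gamma$ in unary, and promised that every nonzero eigenvalue of $\Delta_k$, respectively $H$, has absolute value at least $\gamma$.

**Theorem 2.** *On partite-dense complexes,* **Normalized Betti** *is equivalent to* **Nullity** *under randomized polynomial-time reductions. The gapped versions are equivalent as well.*

The hard instances of Theorem 1 have $\lambda_0>0$. We do not prove DQC1-hardness at $\lambda_0=0$. Theorem 2 shows that, for partite-dense complexes, this last step is purely a question about Hamiltonians.

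Section 2 fixes notation and explains why we use partite-dense rather than clique-dense complexes. Section 3 proves the embedding theorem behind both results. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 discusses consequences.

## 2. Clique Homology and the LGZ-Algorithm

### 2.1 Simplicial Homology

The $k$-simplices of the clique complex $Cl(G)$ are the $(k+1)$-cliques of $G$. We work over $\mathbb R$ and take the simplices to be orthonormal. The boundary map $\partial_k$ sends a simplex to the alternating sum of its faces, and

$$\Delta_k=\partial_k^*\partial_k+\partial_{k+1}\partial_{k+1}^*,\qquad\beta_k=\dim\ker\Delta_k .$$

Every clique complex is a Vietoris-Rips complex in $\mathbb R^N$. Indeed, if $A$ is the adjacency matrix, points with Gram matrix $NI+A$ have squared distance $2N-2$ when adjacent and $2N$ otherwise.

Suppose that $G$ is partitioned into independent sets $V_0,\dots,V_k$, and order the vertices by part. There are no $(k+1)$-simplices, and a $k$-chain is a function on $V_0\times\dots\times V_k$ supported on cliques. The component of $\partial_k$ on the faces missing $V_i$ sums out the $i$-th coordinate, with overall sign $(-1)^i$. Hence

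$$\Delta_k=\partial_k^*\partial_k=\text{the compression of }\sum_{i=0}^kJ_i\text{ to the span of the cliques},\tag{1}$$

where $J_i$ is the all-ones matrix on the $i$-th factor of $\bigotimes_i\mathbb R^{V_i}$. In particular $\|\Delta_k\|\le N$.

### 2.2 The LGZ-Algorithm and DQC1

The LGZ-algorithm applies phase estimation to a uniformly random $k$-simplex, which samples the spectrum of $\Delta_k$, and records how often the outcome is small. Given efficient simplex sampling, it solves **Quasi-Betti** in polynomial time [1, 8].

We use the definition of DQC1 in [13]: a classical polynomial-time computer may run polynomially many circuits on one clean qubit and a maximally mixed register. Estimating $2^{-n}\operatorname{Re}\operatorname{Tr}U$ to inverse-polynomial additive error, for a given circuit $U$ of two-qubit gates on $n$ qubits, is DQC1-complete [13, 14].

### 2.3 Analysis

Much earlier work, including [2], ensures efficient sampling by requiring the complex to be *clique-dense*, meaning that $\zeta_k=|S_k|/\binom N{k+1}$ is inverse polynomial. This condition leaves little room for homology.

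Beers and Botnan [15] proved that, among graphs on $N$ vertices, $\beta_k$ is maximized by the complete $(k+1)$-partite graph with parts of nearly equal sizes $N_i$. For $k\geq1$ this graph has $\beta_k=\prod_i(N_i-1)$. With $r=k+1$ we obtain $\beta_k\le(N-r)^r/r^r$. Since $\binom Nr\ge(N-r)^r/r!$,

$$c_k\,\zeta_k=\frac{\beta_k}{\binom N{k+1}}\le\frac{r!}{r^r}\le\sqrt{k+1}\;e^{-k}.\tag{2}$$

The runtime factor $\big(\binom N{k+1}/\beta_k\big)^{1/2}$, studied in [2] for random inputs, is thus exponential in $k$ on every input. Moreover, either (2) certifies $c_k\le\varepsilon$, or $k=O(\log(2/\zeta_k\varepsilon))$ and linear algebra computes $\beta_k$ in time $N^{O(k)}$. So **Normalized Betti** has a classical quasi-polynomial algorithm on clique-dense complexes.

Multipartite graphs avoid this obstruction. As Berry et al. observed [16], complete multipartite graphs with large parts have $c_k$ close to one. They are the starting point of our construction.

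## 3. Clique Complexes Simulate Quantum Linear Systems

Fix an integer $Q\geq1$. A *gate* is an explicitly listed matrix on some of $n$ qubits, with norm at most one and entries in $\frac1Q\mathbb Z$. It need not be unitary. A *circuit matrix* is a possibly rectangular block matrix

$$M=\sum_j|r_j\rangle\langle s_j|\otimes W_j,$$

where each $W_j$ is a product of gates. Its *size* is the length of this description, with $n$, $Q$ and the numbers of block rows and block columns written in unary. In this section, "polynomial" means bounded by a fixed polynomial in the size.

For a linear map $M$, let $\nu(M,t)$ be the number of eigenvalues of $M^*M$ that are at most $t^2$. It counts singular values, and $\nu(M,0)=\dim\ker M$.

**Theorem 3.** *Given a circuit matrix $M$ on $n$ qubits, one can compute in polynomial time a graph on $N$ vertices that is partite-dense for $k=n+1$, a polynomially bounded integer $K\ge1$, and a rational $\theta\ge1/(4N)$, such that for all $0\le t<1/K$,*

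$$\theta\,\frac{\nu(M,t/K)}{2^n}\ \le\ c_k(t^2)\ \le\ \theta\,\frac{\nu(M,Kt)}{2^n}.\tag{3}$$

*In particular, $c_k=\theta\,2^{-n}\dim\ker M$.*

The proof has two ideas. First, each qubit is stored, with high multiplicity, in the zero-sum vectors on an independent set of more than $2n$ vertices. This wastes one dimension per set, which costs only a constant factor over all $n$ sets. Second, two further independent sets describe a network, and the top-dimensional cycles of the complex are the conserved vector-valued flows in this network. We design the network so that conservation means $Mx=0$.

The use of graph joins for tensor products follows [4, 6]. Explicitly given linear systems were encoded in two-dimensional complexes in [17, 18]. Here the system is exponentially large, and the number of simplices must also be controlled.

### 3.1 Eliminating Variables

For $K\ge1$, write $M\approx_KM'$ if

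$$\nu(M,t)\le\nu(M',Kt)\quad\text{and}\quad\nu(M',t)\le\nu(M,Kt)\qquad\text{for all }0\le t<1/K.$$

Write $M\approx M'$ if this holds with polynomial $K$. The relation $\approx_K$ is preserved by tensoring with an identity. By the min-max principle, it holds whenever $\|Mx\|$ and $\|M'x\|$ agree within a factor $K$ for all $x$. Finally, $M\approx_KM'\approx_{K'}M''$ implies $M\approx_{KK'}M''$. We will chain only a constant number of such steps.

**Lemma 1.** *Let $D(x,y)=(Ax+By,\ Cx+Ey)$ with $B$ invertible and $\|D\|,\|B^{-1}\|\le K$, where $K\ge1$. Then $D\approx_{6K^4}M$ for the Schur complement $M=C-EB^{-1}A$.*

*Proof.* Put $\Phi(x,y)=(x,Ax+By)$ and $\Psi(v,w)=(w,v+EB^{-1}w)$. Then $D=\Psi(M\oplus I)\Phi$, with $\|\Phi^{\pm1}\|\le3K^2$ and $\|\Psi^{\pm1}\|\le2K^2$. The ordered singular values of $D$ and $M\oplus I$ therefore agree within a factor $6K^4$. The identity block has no singular value below one. ∎

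To read off the Schur complement, one solves $Ax+By=0$ for $y$ and evaluates the remaining rows.

**Lemma 2.** *From a circuit matrix $M$ one can compute in polynomial time a matrix $M_1\approx M$ that is a sum of polynomially many terms $\pm|r\rangle\langle s|\otimes|u\rangle\langle v|_i$, where $u,v\in\{0,1\}$ and $i$ is a single qubit.*

*Proof.* We use the standard linearization trick. Consider any matrix

$$\sum_j\alpha_j|r_j\rangle\langle s_j|\otimes A_{j,L}\cdots A_{j,1},\qquad|\alpha_j|\le1,\quad\|A_{j,l}\|\le1,$$

acting on block vectors $(x_s)$. Introduce block variables $y_{j,1},\dots,y_{j,L}$ and add the rows $y_{j,l}-A_{j,l}\,y_{j,l-1}$, where $y_{j,0}$ stands for $x_{s_j}$. Replace the old row $r$ by $\sum_{j:r_j=r}\alpha_jy_{j,L}$.

The added rows are unitriangular in $y$. The blocks of their inverse are products of contractions, so the inverse has norm at most $L$. The Schur complement is the original matrix, and Lemma 1 applies.

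Apply this to $M$, padding products with identities, so that each term contains a single gate. Expand each gate in matrix units. Each unit is a product of one-qubit units $|u\rangle\langle v|_i$, and its coefficient lies in $\frac1Q\mathbb Z\cap[-1,1]$. Apply the trick a second time. Finally, multiply by $Q$, write each identity as $|0\rangle\langle0|_1+|1\rangle\langle1|_1$, and express integer coefficients by repeating terms. ∎

### 3.2 Encoding Qubits

Let $q\ge3$ be the least odd integer with $q^2>2n$. Put $m=(q^2-1)/2\ge n$ and $V=\{0,1,\dots,2m\}$. For $W\subseteq V$, let $Z(W)\subset\mathbb R^V$ be the space of vectors supported on $W$ whose coordinates sum to zero. Set $\mathcal Z=Z(V)^{\otimes n}$ and call its factors *registers*.

An *elementary map* on $\mathcal Z$ acts as $(e_b-e_0)e_a^{T}$ on one register and as the identity on the others. Here $a,b\in V\setminus\{0\}$ may be equal.

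**Lemma 3.** *One can compute in polynomial time a block matrix $M_2\approx M\otimes I_{m^n}$ that is a sum of polynomially many terms $\pm|r\rangle\langle s|\otimes(\text{elementary map})$.*

*Proof.* Let $w=(\mathbf 1+qe_0)/(q(q+1))$, where $\mathbf 1$ is the all-ones vector. Its coordinates sum to one, $\|w\|^2=2/(q(q+1))$, and $\langle e_a,w\rangle=1/(q(q+1))$ for $a\ne0$. The $2m$ vectors $f_a=e_a-w$, $a\neq0$, are therefore an orthonormal basis of $Z(V)$.

Index this basis by $\{0,1\}\times\{1,\dots,m\}$. This identifies $\mathcal Z$ isometrically with $(\mathbb R^2)^{\otimes n}\otimes\mathbb R^{m^n}$, and the unit $|u\rangle\langle v|_i$ becomes $O=\sum_{\mu=1}^mf_{(u,\mu)}f_{(v,\mu)}^T$ on register $i$.

With $\Lambda=q^2(q+1)^2$, the matrix $\Lambda O$ has integer entries, norm $\Lambda$, and image in $Z(V)$. Every $z\in Z(V)$ equals $\sum_{a\ne0}z_a(e_a-e_0)$. Hence, on $Z(V)$,

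$$\Lambda O=\sum_{a,b\ne0}\alpha_{ba}\,(e_b-e_0)e_a^T,\qquad\alpha_{ba}=e_b^T\Lambda O(e_a-e_0)\in\mathbb Z,\quad|\alpha_{ba}|\le2\Lambda .$$

So $M_2=\Lambda M_1\otimes I_{m^n}$ has the required form. ∎

By adding pairs of cancelling terms, we may assume that every block column of $M_2$ occurs in some term.

### 3.3 The Network

A *network* is a directed multigraph without loops, with nodes $\mathcal U$ and arcs $\mathcal A$, in which each arc $e$ carries sets $W_1(e),\dots,W_n(e)\subseteq V$ of size at least two. A *flow* $\phi$ assigns to each arc a vector

$$\phi_e\in\mathcal Z_e:=\bigotimes_{i=1}^nZ(W_i(e))\subseteq\mathcal Z .$$

Its *imbalance* at a node $u$ is

$$(D\phi)_u=\sum_{e\text{ into }u}\phi_e-\sum_{e\text{ out of }u}\phi_e .$$

**Lemma 4.** *One can compute in polynomial time a network with $D\approx M_2$ in which every arc has $W_i(e)=V$ for all but at most one $i$.*

*Proof.* Create a *ground* node, one node for each block row of $M_2$, and a gadget with four nodes for each term of $M_2$. For each block column $s$, arrange the gadgets of its terms in a chain. Add an *input arc*, with all $W_i=V$, from the ground to node 1 of the first gadget in the chain.

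Consider a term with sign $\sigma$, row $r$, and elementary map $(e_b-e_0)e_a^T$ on register $i$. Pick $p\in V\setminus\{0,a,b\}$. The gadget has the eight arcs in the table, all with $W_j=V$ for $j\ne i$. "Next" means node 1 of the next gadget in the chain, or the ground if there is none.

The last column gives the flow when a total of $z\in\mathcal Z$ enters node 1 and all four nodes are balanced. There, $z_a$ is the slice of $z$ at coordinate $a$ of register $i$, and $[u,v]=(e_u-e_v)\otimes z_a$.

| From | To | $W_i$ | Balanced flow |
|---|---|---|---|
| 1 | next | $V\setminus\{a\}$ | $z-[a,0]$ |
| 1 | 2 | $\{a,0\}$ | $[a,0]$ |
| 2 | 3 | $\{a,p\}$ | $[a,p]$ |
| 2 | 4 if $\sigma=+$, else ground | $\{p,0\}$ | $[p,0]$ |
| 3 | next | $\{a,0\}$ | $[a,0]$ |
| 3 | ground if $\sigma=+$, else 4 | $\{p,0\}$ | $-[p,0]$ |
| 4 | ground | $\{p,b\}$ | $\sigma[p,b]$ |
| 4 | row $r$ | $\{b,0\}$ | $\sigma[b,0]$ |

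A balanced gadget thus passes $z$ on unchanged and delivers $\sigma[b,0]$ to row $r$. This is the value of its term on $z$.

The imbalances of all nodes sum to zero. Deleting the ground row therefore changes $\|D\phi\|$ by a factor of at most $\sqrt{|\mathcal U|}$, and we delete it. We apply Lemma 1 with $x$ the flows on the input arcs, $y$ the flows on the gadget arcs, and $Ax+By$ the imbalances at the gadget nodes. Clearly $\|D\|$ is polynomial. It remains to show that:

- **i)** $B$ is invertible;
- **ii)** $\|B^{-1}\|$ is polynomial;
- **iii)** the Schur complement is $M_2$.

**Proof of i).** Every gadget node has two outgoing arcs, whose sets $W,W'$ on register $i$ share exactly one point. Hence $Z(W\cup W')=Z(W)\oplus Z(W')$. The sets of the incoming arcs on register $i$ are contained in $W\cup W'$. The imbalance at the node therefore lies in $Z(W\cup W')\otimes Z(V)^{\otimes(n-1)}$, and we take this space as the codomain of its row.

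Now prescribe the imbalances and visit the nodes in order along each chain. At each node, the inflow minus the imbalance splits uniquely between the two outgoing arcs. So $B$ is bijective.

**Proof of ii).** In such a splitting, the part in $Z(W)$ agrees with the total on $W\setminus W'$, and its remaining coordinate is minus the sum of these. By Cauchy-Schwarz, its norm is at most $\sqrt{|W|}\le q$ times that of the total. The same holds for $W'$.

Set $x=0$, prescribe imbalances $w_u$, and let $\omega=\sum_u\|w_u\|$. By linearity, the flow in a gadget is the balanced flow for its inflow plus the response to its own imbalances. The four nodes of a gadget form a tree, so on each arc this response has norm at most $q^4\sum_{u\in\text{gadget}}\|w_u\|$.

The balanced part is passed on *unchanged*, so these responses only add up along a chain. Two arcs lead to the next gadget, and every inflow therefore has norm at most $2q^4\omega$. Every arc then carries at most $q^4\cdot2q^4\omega+q^4\omega\le3q^8\omega$. This gives $\|B^{-1}\|\le3q^8\sqrt{|\mathcal U||\mathcal A|}$.

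**Proof of iii).** If all gadget nodes are balanced, each gadget in chain $s$ receives $x_s$. By the table, row node $r$ receives $(M_2x)_r$. Row nodes have no outgoing arcs, so this is their imbalance. ∎

### 3.4 The Graph

Given a network, define a graph $G$ on $n+2$ independent sets: $\mathcal U$, $\mathcal A$, and copies $V^{(1)},\dots,V^{(n)}$ of $V$. Connect

- each arc $e\in\mathcal A$ to its two endpoints in $\mathcal U$;
- each arc $e$ to the vertices of $W_i(e)\subseteq V^{(i)}$, for every $i$;
- each node in $\mathcal U$ to every vertex of every $V^{(i)}$;
- each vertex of $V^{(i)}$ to each vertex of $V^{(j)}$, for $i\ne j$.

For $k=n+1$, a $k$-simplex consists of an arc $e$, one of its two endpoints, and a point of $W_1(e)\times\dots\times W_n(e)$. Hence

$$|S_k|=2\sum_{e\in\mathcal A}\prod_{i=1}^n|W_i(e)|.\tag{4}$$

**Lemma 5.** $\partial_k\approx D$.

*Proof.* The space of $k$-chains is $\bigoplus_e\big(\mathbb R^2\otimes\bigotimes_i\mathbb R^{W_i(e)}\big)$, where $\mathbb R^2$ records the endpoint. Split $\partial_k=(\partial',\partial'')$, where $\partial''$ collects the faces that omit the arc vertex and $\partial'$ collects all other faces.

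The map $\partial'$ does not mix different arcs. On the summand of $e$, the operator $\partial'^*\partial'$ is the sum of the all-ones matrices on the $n+1$ tensor factors. These commute and have nonnegative integer eigenvalues. So $\ker\partial'$ consists of the chains that equal some $\phi_e\in\mathcal Z_e$ at the head of $e$ and $-\phi_e$ at its tail. On the orthogonal complement of the kernel, $\|\partial'y\|\ge\|y\|$.

Apply Lemma 1 with $x\in\ker\partial'$, $y\perp\ker\partial'$, $A=0$, and $B$ the restriction of $\partial'$, viewed as a map onto its image. We have $\|B^{-1}\|\le1$ and $\|\partial_k\|\le\sqrt N$. The Schur complement is the restriction of $\partial''$ to $\ker\partial'$.

Up to a global sign, $\partial''$ adds up, for each node $u$, the components of the chain at all arc ends incident to $u$. It therefore maps the chain associated with a flow $\phi$ to $\pm D\phi$. That chain has norm $\sqrt2\|\phi\|$, so the Schur complement has the singular values of $D/\sqrt2$. ∎

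*Proof of Theorem 3.* Lemmas 2 to 5 give $\partial_k\approx_KM\otimes I_{m^n}$, where $K$ is a fixed polynomial in the size. By (1), $c_k(t^2)=\nu(\partial_k,t)/|S_k|$. This is (3) with

$$\theta=\frac{(2m)^n}{|S_k|},$$

which can be computed from (4). Since $m\ge n$, we have $(2m+1)^n\le e^{1/2}(2m)^n$. Thus $|S_k|\le4|\mathcal A|(2m)^n$ and $\theta\ge1/(4N)$.

Each arc restricts at most one register, so (4) also gives $|S_k|\ge4|\mathcal A||V|^{n-1}$. A random choice of one vertex per part is therefore a clique with probability at least $4/(|\mathcal U||V|)\ge N^{-2}$. ∎

## 4. Estimating Quasi-Betti Numbers is DQC1-complete

We restate the first theorem.

**Theorem 1.** *On partite-dense complexes, the problem* **Quasi-Betti** *is (a) DQC1-hard and (b) contained in DQC1. Part (a) holds with $\varepsilon=1/(4N)$, $\lambda_1\ge1/\mathrm{poly}(N)$ and $\lambda_0\le2^{-N^\delta}$ for a constant $\delta>0$.*

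Theorem 3 distorts singular values by a polynomial factor. For (a) we therefore need a matrix whose count of small singular values reveals a trace over a wide range of cutoffs. As in [8], we recover the trace by counting eigenvalues below many thresholds. We implement each threshold by a bidiagonal matrix with a geometrically decaying near-kernel vector. A similar decay along a counter is used for error reduction in [19].

*Proof of Theorem 1(a).* Let $U$ be a circuit of $L$ two-qubit gates on $n-1$ qubits, and let $R\geq1$ be given in unary. We estimate the real part of the normalized trace of $U$ to within $5/R$, using one call to **Quasi-Betti**.

**Rational gates.** Add one qubit and replace each gate $g$ by

$$\operatorname{Re}g\otimes I+\operatorname{Im}g\otimes\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

This replacement is multiplicative. It gives a real orthogonal circuit on $n$ qubits whose normalized trace is the desired quantity.

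Let $Q=16LR$. Multiply each of these $8\times8$ gates by $1-8/Q$, and move each entry by at most $1/Q$ to a multiple of $1/Q$. The result has norm at most one and is within $16/Q$ of the orthogonal gate. If $W$ is the product of the rounded gates, then $\tau=2^{-n}\operatorname{Tr}W$ is within $1/R$ of the desired quantity.

**Thresholds.** Put $P=(2I+W+W^T)/4$. This matrix is symmetric, and its eigenvalues lie in $[0,1]$ and have mean $(1+\tau)/2$. Let $X$ be the shift on $\mathbb R^T$ defined by $(Xx)_l=x_{l+1}$, with $x_{T+1}=0$. The length $T$ is fixed below. Define the circuit matrix

$$M=\bigoplus_{j=1}^R\Big(I_T\otimes P-\frac jR\,X\otimes I\Big).$$

In an orthonormal eigenbasis of $P$, it is a direct sum of blocks $Y=\mu I-\alpha X$, one for each eigenvalue $\mu$ of $P$ and each $\alpha=j/R$. These blocks have three properties.

1. *If $\mu\ge\alpha$, no singular value is below $1/(RT)$.* From $x_l=(\alpha/\mu)x_{l+1}+(Yx)_l/\mu$ we get $|x_l|\le R\|Yx\|_1$ for all $l$. Hence $\|x\|\le RT\|Yx\|$.
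2. *If $\mu<\alpha$, at most one singular value is below $1/(RT)$.* On the hyperplane $x_1=0$, the recursion $x_{l+1}=(\mu/\alpha)x_l-(Yx)_l/\alpha$ gives the same bound.
3. *If $\mu\le\alpha-1/R$, some singular value is at most $e^{-T/R}$.* The vector $x_l=(\mu/\alpha)^{l-1}$ has $\|x\|\ge1$ and $\|Yx\|=\alpha(\mu/\alpha)^T\le(1-1/R)^T$.

Let $t_0=e^{-T/R}$ and $t_1=1/(2RT)$. For $t_0\le t\le t_1$, an eigenvalue $\mu$ contributes at least $R-\lceil R\mu\rceil$ and at most $R-\lfloor R\mu\rfloor$ to $\nu(M,t)$. Both numbers are within one of $R(1-\mu)$. Averaging over $\mu$ gives

$$\left|\frac{\nu(M,t)}{2^n}-\frac{R(1-\tau)}2\right|\le1\qquad\text{for all }t_0\le t\le t_1.\tag{5}$$

**The instance.** Let $s$ be the larger of $n+Q$ and a sufficiently large constant, and take $T=(Rs)^2$. Then $t_0=e^{-Rs^2}$. Apply Theorem 3 to $M$. The resulting $N$ and $K$ are polynomial in $s$. Set

$$\lambda_0=4^{-Rs},\qquad\lambda_1=(t_1/K)^2,\qquad\varepsilon=\frac1{4N}\le\theta .$$

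Since $s$ is large, $\sqrt{\lambda_0}/K\ge t_0$ and $\lambda_0\le\lambda_1/2$. Also $\lambda_0\le2^{-N^\delta}$ for a constant $\delta>0$. The graph has a vertex for each block column of $M$, so $N\ge s$ and $\lambda_1\ge1/\mathrm{poly}(N)$. By (3),

$$\theta\,\frac{\nu(M,t_0)}{2^n}\le c_k(\lambda_0)\le c_k(\lambda_1)\le\theta\,\frac{\nu(M,t_1)}{2^n}.$$

Together with (5), this shows that every valid answer $\chi$ satisfies $|\chi/\theta-R(1-\tau)/2|\le2$. So $1-2\chi/(R\theta)$ is within $4/R$ of $\tau$, and within $5/R$ of the desired quantity. ∎

For part (b) we convert the complex back into a Hamiltonian.

**Lemma 6.** *Given a partite-dense complex and an integer $\Gamma\ge1$ in unary, one can compute in polynomial time a positive semidefinite Hamiltonian $H$, of the form required in* **Nullity**, *with the following property. If $d(\lambda)$ is the fraction of eigenvalues of $H$ that are at most $\lambda$, then*

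$$d(0)=\rho\,c_k,\qquad\rho\,c_k(\lambda)\le d(\lambda)\le\rho\,c_k(\lambda+2N^2/\Gamma)\quad\text{for }0\le\lambda<\Gamma/2 .$$

*Here $\rho\ge1/(2N^2)$, and $\rho$ can be estimated to inverse-polynomial relative error by classical sampling.*

*Proof.* Give each part $V_i$ a register of $w$ qubits, where $2N\le2^w<4N$. Assign $\lfloor2^w/|V_i|\rfloor$ basis strings to each vertex of $V_i$, and call the remaining strings invalid. The valid strings span $\mathbb R^{V_i}$ tensored with a multiplicity space.

Let $F$ be the diagonal operator that counts invalid registers and pairs of valid registers holding non-adjacent vertices. Let $\rho$ be the fraction of basis strings in $\ker F$. All registers are valid with probability at least $1-N/2^w\ge1/2$, so $\rho\ge1/(2N^2)$. Sampling random strings estimates $\rho$.

Let $H_0=\sum_iJ_i\otimes I$, where the $i$-th term is extended by zero to the invalid strings of register $i$. Then $0\le H_0\le N$. By (1), the compression of $H_0$ to $\ker F$ is $\Delta_k\otimes I$. Put $H=H_0+\Gamma F$. Its terms are integer matrices on at most $2w$ qubits.

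Both summands are positive semidefinite, so $\ker H=\ker(\Delta_k\otimes I)$, which gives $d(0)=\rho c_k$. The lower bound on $d(\lambda)$ follows from the min-max principle. For the upper bound, split $x=x_0+x_1$ with $x_0\in\ker F$ and $x_1\perp\ker F$. Then

$$\begin{aligned}\langle x,Hx\rangle&\ge\langle x_0,H_0x_0\rangle-2N\|x_0\|\|x_1\|+\Gamma\|x_1\|^2\\&\ge\langle x_0,H_0x_0\rangle-\frac{2N^2}\Gamma\|x_0\|^2+\frac\Gamma2\|x_1\|^2 .\end{aligned}$$

So $H\ge(\Delta_k\otimes I-2N^2/\Gamma)\oplus(\Gamma/2)I$, and the upper bound follows. ∎

*Proof of Theorem 1(b).* Apply Lemma 6 with $\Gamma=\lceil4N^2/(\lambda_1-\lambda_0)\rceil$. Let $\varphi$ equal one on $[0,\lambda_0]$, vanish above $(\lambda_0+\lambda_1)/2$, and be linear in between. The normalized trace of $\varphi(H)$ lies between $\rho\,c_k(\lambda_0)$ and $\rho\,c_k(\lambda_1)$. It suffices to estimate it to inverse-polynomial error and divide by an estimate of $\rho$.

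The rest is standard for log-local Hamiltonians (compare [8]). Both $\|H\|$ and the Lipschitz constant of $\varphi$ are polynomial. A Fejér mean of an even periodic extension of $\varphi$ therefore approximates $\varphi(H)$, to any inverse-polynomial error, by a combination of polynomially many operators $\cos(tH)$ with bounded coefficients and polynomial times $t$. Trotterization approximates each $e^{itH}$ by a polynomial-size circuit on the same qubits. The real part of its normalized trace can be estimated in DQC1. ∎

## 5. Normalized Betti Numbers are as Hard as Hamiltonian Kernels

We now turn to eigenvalues that are exactly zero.

**Theorem 2.** *On partite-dense complexes,* **Normalized Betti** *is equivalent to* **Nullity** *under randomized polynomial-time reductions. The gapped versions are equivalent as well.*

*Proof.* We may assume $\gamma\le1$. Given $H=\sum_jh_j$, let $Q$ be one plus the sum of the absolute values of all listed entries. Then $M=H/Q$ is a circuit matrix with a single block. Theorem 3 gives

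$$c_k=\theta\,2^{-n}\dim\ker H,$$

so an estimate of $c_k$ to within $\varepsilon/(4N)$ solves **Nullity**.

If $H$ has gap $\gamma$, then $\nu(M,Kt)=\nu(M,0)$ for $t<\gamma/(QK)$. By (3), $c_k(t^2)=c_k$ for these $t$. So $\Delta_k$ has gap at least $(\gamma/(QK))^2$.

Conversely, Lemma 6 gives a Hamiltonian with normalized kernel dimension $\rho\,c_k$, and $\rho\geq1/(2N^2)$ can be estimated by sampling. If $\Delta_k$ has gap $\gamma$, choose $\Gamma=\lceil4N^2/\gamma\rceil$. Then $d(\lambda)=d(0)$ for $\lambda<\gamma/2$, so $H$ has gap at least $\gamma/2$. ∎

The first reduction works for any circuit matrix. We note two examples.

**Satisfiability.** For a 3-SAT formula, let $M$ have one block row per clause, containing the projector onto the assignments that violate it. Then $\beta_k$ equals $m^n$ times the number of satisfying assignments, and all nonzero singular values of $M$ are at least one. The #P-hardness and NP-hardness results of [2] therefore persist when simplices are easy to sample and the gap is inverse polynomial.

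**Perfect completeness.** Lowe et al. [10] consider one clean qubit circuits $U$ that accept with certainty on a subspace $\mathcal S$ of the mixed register, and with probability at most $1/3$ on $\mathcal S^\perp$. Suppose the gates have rational entries. Let $M$ have the two block rows $|1\rangle\langle1|_1$ and $|0\rangle\langle0|_1\,U\,|0\rangle\langle0|_1$. Its kernel is $|0\rangle\otimes\mathcal S$, and its other singular values are at least $\sqrt{2/3}$. Estimating the normalized dimension of $\mathcal S$ thus reduces to gapped **Normalized Betti**.

## 6. Discussion

Earlier hardness results for Betti numbers concerned a precision that the LGZ-algorithm cannot reach in polynomial time. Theorem 1 concerns the precision that it does reach, on unweighted Vietoris-Rips complexes for which its input state is easy to prepare. Unless DQC1 can be simulated in classical randomized polynomial time, no efficient classical algorithm reproduces its output. The result is a worst-case statement with large polynomial overheads, and it is compatible with the pessimistic analysis of random point clouds in [2].

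Apers, Gribling, Sen and Szabó [20] ask whether $c_k$ can be estimated classically on clique complexes in time $\mathrm{poly}(N,1/\gamma,1/\varepsilon)$. By Theorem 2, such an algorithm would solve gapped **Nullity** for every local Hamiltonian with integer entries. Their method estimates the normalized trace of powers such as $(I-\Delta_k/N)^j$. On the instances of Theorem 1(a), taking $j=\lceil(N/\lambda_1)\ln(2/\varepsilon)\rceil$ and estimating this trace to within $\varepsilon/2$ solves **Quasi-Betti**. That subroutine is therefore DQC1-hard on clique complexes.

It remains open whether **Normalized Betti**, or equivalently **Nullity**, is DQC1-hard on partite-dense inputs. Our reduction produces exponentially small eigenvalues, and making them vanish would require an analogue of perfect completeness for the one clean qubit model. We also do not know whether Theorem 1(a) holds for constant $\varepsilon$.

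## References

[1] S. Lloyd, S. Garnerone and P. Zanardi, *Quantum algorithms for topological and geometric analysis of data*, Nat. Commun. 7, 10138 (2016).

[2] A. Schmidhuber and S. Lloyd, *Complexity-theoretic limitations on quantum algorithms for topological data analysis*, arXiv:2209.14286.

[3] M. Adamaszek and J. Stacho, *Complexity of simplicial homology and independence complexes of chordal graphs*, Comput. Geom. 57 (2016).

[4] M. Crichigno and T. Kohler, *Clique homology is QMA1-hard*, arXiv:2209.11793.

[5] D. Rudolph, *Towards a universal gateset for QMA1*, arXiv:2411.02681.

[6] R. King and T. Kohler, *Gapped clique homology on weighted graphs is QMA1-hard and contained in QMA*, arXiv:2311.17234. See also T. Barak, arXiv:2610.03584.

[7] R. Hayakawa, *The complexity of unweighted clique homology and persistence*, arXiv:2608.02726.

[8] C. Gyurik, C. Cade and V. Dunjko, *Towards quantum advantage via topological data analysis*, Quantum 6, 855 (2022).

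[9] C. Cade and P. M. Crichigno, *Complexity of supersymmetric systems and the cohomology problem*, arXiv:2107.00011.

[10] D. Lowe, M. S. Kim, R. Bondesan and R. Hayakawa, *Complexity of normalized persistence problems for topological data analysis and local Hamiltonians*, arXiv:2607.03278.

[11] C. Xin, *Exact kernel transfer to clique complexes and the hardness of normalized persistence*, arXiv:2610.00075.

[12] S. Strelchuk, S. Subramanian and A. Wesołowski, *Average-case hardness of Betti number estimation*, arXiv:2609.12777.

[13] P. W. Shor and S. P. Jordan, *Estimating Jones polynomials is a complete problem for one clean qubit*, Quantum Inf. Comput. 8, 681 (2008).

[14] E. Knill and R. Laflamme, *Power of one bit of quantum information*, Phys. Rev. Lett. 81, 5672 (1998).

[15] L. Beers and M. B. Botnan, *Extremal Betti numbers and persistence in flag complexes*, arXiv:2502.21294.

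[16] D. W. Berry et al., *Analyzing prospects for quantum advantage in topological data analysis*, arXiv:2209.13581.

[17] H. Edelsbrunner and S. Parsa, *On the computational complexity of Betti numbers: reductions from matrix rank*, SODA 2014.

[18] M. Ding, R. Kyng, M. Probst Gutenberg and P. Zhang, *Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets*, ICALP 2022.

[19] S. Jeffery and F. Witteveen, *QMA = QMA1 with an infinite counter* (2025).

[20] S. Apers, S. Gribling, S. Sen and D. Szabó, *A (simple) classical algorithm for estimating Betti numbers*, arXiv:2211.09618.
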